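# Similarity preservers on arbitrary noncommutative domains and inner automorphisms for all operator space balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamovich proved that an orbit-preserving nc biholomorphism of the similarity envelope of an operator space ball is conjugation by an nc function. He deduced that the quasi-inner automorphisms of $H^\infty$ of the row ball are inner. We prove the first result for every nc map on every open nc set. On domains in three or more variables, we show that preserving eigenvalues suffices. We prove the second result for weak-* continuous automorphisms over every operator space ball of finite dimension at least two. The main tool is a new inequality, $\|a\|\,\|b\|\le C\sup_{\|p\|\le1}\|apb\|$, with an absolute constant $C$.

## 1. Introduction

Fix an integer $d\ge2$. An *open nc set* is a nonempty set $\Omega=\bigsqcup_n\Omega_n$, closed under direct sums, with each $\Omega_n\subseteq M_n^d$ open. It is an *nc domain* if every $\Omega_n$ is nonempty and connected. Its similarity envelope is denoted $\widetilde\Omega$. *Nc functions* are graded, holomorphic on each level, and respect direct sums and similarities. An *nc map* is a $d$-tuple of nc functions. If $0\in\Omega_1$, the Taylor series of an nc function at $0$ is given on all levels by one free power series [KVV].

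Let $\mathcal E$ be an operator space structure on $\mathbb C^d$, and let $\mathbb B$ be its open nc unit ball. For an nc function $f$ on $\mathbb B$ put $\|f\|=\sup_{\mathbb B}\|f(X)\|\in[0,\infty]$. The bounded functions form the algebra $H^\infty$, and $\mathcal A$ is the norm closure of the free polynomials. On bounded subsets of $H^\infty$, weak-* convergence is pointwise convergence [SS]. A homomorphism $\Phi$ is *quasi-inner* if $\Phi(f)=f$ on the first level $\mathbb B_1$ for all $f$.

### Previous results

Shamovich [Sh] proved the following.

* **Theorem A of [Sh].** An nc biholomorphism of $\widetilde{\mathbb B}$ that preserves the similarity orbits of irreducible points has the form $X\mapsto G(X)^{-1}XG(X)$.
* **Theorem B of [Sh].** For the row ball, every quasi-inner automorphism of $H^\infty$ is inner.

The proof of the first theorem uses Stein theory and the topology of the ball. The second concerns a group introduced by Davidson and Pitts [DP]. Its proof uses the Cartan theorem of Salomon, Shalit and Shamovich [SSS] and the boundedness of the backward shifts on $H^\infty$. For other balls these shifts can be unbounded [SS].

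For general balls, Scherer, Shalit, Shamovich and Suryawanshi [SSSS] classify the algebras in terms of bi-Lipschitz maps between similarity envelopes. For the row ball, Huang, Ma and Wei [HMW] showed that bounded derivations $\mathcal A\to H^\infty$ are inner.

### New results

**Theorem 1.** *Let $\varphi$ be an nc map on any open nc set $\Omega$. The following are equivalent.*

* (a) *$\varphi(X)$ is similar to $X$ for every irreducible $X\in\Omega$.*
* (b) *$\operatorname{tr}p(\varphi(X))=\operatorname{tr}p(X)$ for all free polynomials $p$ and all $X\in\Omega$.*
* (c) *$\varphi(X)=G(X)^{-1}XG(X)$ for an invertible nc function $G$ on $\Omega$.*

*The function $G$ is unique up to a constant factor. If $d\ge3$ and $\Omega$ is an nc domain, these conditions are also equivalent to*

* (d) *$\sum t_j\varphi_j(X)$ and $\sum t_jX_j$ have the same characteristic polynomial for all $t\in\mathbb C^d$ and $X\in\Omega$.*

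*For $d=2$, condition (d) does not imply the others.*

**Theorem 2.** *For every $\mathcal E$ and all nonzero nc functions $a,b$ on $\mathbb B$, bounded or not,*
$$\|a\|\,\|b\|\le 2^{49}\sup\{\|apb\| : p\text{ a free polynomial},\ \|p\|\le1\}.$$

Thus $\mathcal A$ and $H^\infty$ are ultraprime in the sense of Mathieu [M], uniformly in $d$ and $\mathcal E$. This fails for $d=1$. We have not optimized the constant.

**Theorem 3.** *The following hold for every $\mathcal E$.*

1. *Every bounded unital quasi-inner homomorphism $\Phi:\mathcal A\to H^\infty$ has the form $f\mapsto G^{-1}fG$, where $G^{\pm1}\in H^\infty$ and $\|G\|\|G^{-1}\|\le2^{49}\|\Phi\|$.*
2. *An automorphism of $H^\infty$ is inner if and only if it is quasi-inner and weak-\* continuous.*
3. *Every derivation of $H^\infty$ is inner.*

For the row ball, weak-* continuity is automatic [DP], so part 2 contains Theorem B of [Sh]. We do not claim that it is automatic for other balls.

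The weak-* continuous characters of $H^\infty$ are the points of $\mathbb B_1$ [SSSS]. Part 2 therefore embeds the group of weak-* continuous automorphisms, modulo inner ones, in the Lie group $\operatorname{Aut}(\mathbb B_1)$. For the nc polydisc, permutations and coordinatewise Möbius maps give a section, so
$$\operatorname{Aut}_{w^*}(H^\infty)=\operatorname{Inn}(H^\infty)\rtimes\operatorname{Aut}(\mathbb D^d).$$

## 2. Proof of Theorem 1

Clearly (c) implies (b) and (d). Traces determine the semisimplification of a tuple, so (b) implies (a).

### (a) implies (c)

Extend $\varphi$ equivariantly, so that we may assume $\Omega=\widetilde\Omega$. Let $n\ge3$. The reducible tuples in $M_n^d$ form a subvariety of codimension at least $\min_{0<k<n}(d-1)k(n-k)\ge2$. Near any point of $\Omega_n$, consider the linear system
$$X_jT=T\varphi_j(X),\qquad 1\le j\le d.\tag{1}$$
It has a nonzero solution at a dense set of points, so its maximal minors vanish identically. The ring of holomorphic germs is factorial. Hence (1) has a nonzero holomorphic solution $T(X)$ whose entries have no common factor. Locally, the set $\{T=0\}$ then has codimension at least two.

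If $X$ is irreducible and $T(X)\ne0$, then $T(X)$ is invertible, because its range is $X$-invariant. So the zero set of $\det T$ has codimension at least two, and is therefore empty.

If $T'$ is another local holomorphic solution, then $T'T^{-1}$ is scalar at irreducible points, hence everywhere. The values at $X$ of local holomorphic solutions therefore form a line $L(X)$ spanned by an invertible matrix. These lines are equivariant under similarities.

Conjugation by $2I\oplus I$ preserves $L(X\oplus Y)$, and an invertible eigenvector of this conjugation is block diagonal. Thus $L(X\oplus Y)$ consists of block diagonal matrices. If $X$ has size at least three, varying $X$ shows that their first blocks lie in $L(X)$.

Fix $Z\in\Omega$ of size at least three and $0\ne T_0\in L(Z)$. For $X\in\Omega$ of any size, define $G(X)$ by
$$T_0\oplus G(X)\in L(Z\oplus X).$$
Then $G$ is holomorphic, invertible and equivariant, and it solves (1). The previous paragraph, applied to $(Z\oplus X)\oplus Y$, shows that $G(X\oplus Y)$ is block diagonal with first block $G(X)$. Interchanging $X$ and $Y$ shows that the second block is $G(Y)$. This proves (c).

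If $G'$ also satisfies (c), then $G'G^{-1}$ takes scalar values and respects direct sums, so it is constant.

### (d) implies (b) when $d\ge3$

Translate so that $0\in\Omega_1$. By (d), $\varphi$ is the identity on $\Omega_1$, so $\varphi=z+(\text{degree}\ge2)$. Let $V_k$ be the space of homogeneous free polynomials of degree $k$. Suppose that, for some $k\ge1$ and some invertible formal series $g$,
$$g\varphi_jg^{-1}=z_j+D(z_j)+(\text{degree}>k+1),$$
where $D:V_1\to V_{k+1}$ is linear. Taking traces of powers in (d) gives $\operatorname{tr}(\ell^mD(\ell))=0$ on all matrix tuples, for all $\ell\in V_1$ and $m\ge0$.

We claim that $D(\ell)\in[\ell,V_k]$. Change coordinates so that $\ell=z_1$. Modulo $[z_1,V_k]$, write
$$D(z_1)\equiv\sum_\beta c_\beta z_1^{k+1-|\beta|}\beta,$$
where each word $\beta$ is empty or begins and ends with letters other than $z_1$. After multiplication by $z_1^{k+1}$, the words in this sum are pairwise cyclically inequivalent. Their traces are linearly independent, as one sees by evaluating on the cyclic shift labelled by each word. Hence every $c_\beta$ vanishes, and the claim follows.

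Over $[\ell]\in\mathbb P(V_1)$, consider the bundle map $V_k\to\operatorname{Hom}(\mathbb C\ell,V_{k+1})$ given by $u\mapsto[\,\cdot\,,u]$. Its kernel is the line bundle with fibre $\mathbb C\ell^k$, namely $\mathcal O(-k)$. By the claim, $D$ is a section of its image. Since $d\ge3$, we have $H^1(\mathbb P^{d-1},\mathcal O(-k))=0$. Thus $D$ lifts to a global section of the trivial bundle. That is, $D=[\,\cdot\,,u]$ for a single $u\in V_k$.

Replacing $g$ by $(1+u)g$ removes the term $D$. By induction, $\operatorname{tr}p(\varphi(X))-\operatorname{tr}p(X)$ vanishes to infinite order at $0$ on each level. Connectedness gives (b).

### A counterexample for $d=2$

We use a Lax pair of the type introduced by Manakov. The flow of $\dot x=[x^2,y]$, $\dot y=0$ defines nc maps on the nc bidisc for small times. They satisfy (d), because
$$\dot x+t\dot y=[x+ty,\ xy+yx+ty^2].$$
However, the derivative of $\operatorname{tr}(x^2y^2)$ along the flow is $\operatorname{tr}(x^2yxy^2)-\operatorname{tr}(xyx^2y^2)$. The two words are cyclically inequivalent, so (b) fails. ∎

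### A Cartan theorem

**Corollary 4.** *Let $\Omega\ni0$ be an nc domain with bounded levels. Every nc map $\varphi:\Omega\to\widetilde\Omega$ of the form $z+(\text{degree}\ge2)$ satisfies (c).*

*Proof.* We use Cartan's iteration argument; compare [SSS, Theorem 4.15]. Extend $\varphi$ to a self-map of $\widetilde\Omega$, fix a level, and put $Nf=f\circ\varphi-f$. Suppose that $Nf\ne0$ for some homogeneous similarity-invariant polynomial $f$. Choose such an $f$ with $k=\operatorname{ord}_0Nf-\deg f\ge1$ minimal.

Taylor components of invariant functions are invariant, so $N$ raises the order of every invariant holomorphic function by at least $k$. Hence the component of $f\circ\varphi^{\circ m}=(1+N)^mf$ in degree $\deg f+k$ is $m$ times that of $Nf$. But $f$ is bounded on $\widetilde\Omega_n$, which contradicts Cauchy's estimates. So (b) holds. ∎

## 3. Proof of Theorem 2

The plan is to show that the norm of $b$ is detected, after left multiplication by a contractive polynomial, at a vector in the joint kernel of some tuple (Proposition 7). Such vectors allow tuples for $a$ and for $b$ to be joined. We use the separation technique behind Agler's realization formula. We also use a vector that circulates without being consumed, as the catalysts of [BJY] do.

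### 3.1. Conventions

All Hilbert spaces in this section are finite-dimensional. An operator on one factor of a tensor product is identified with its ampliation.

A $d$-tuple $Z$ of operators $H\to H'$ is an *$\mathcal E$-contraction* if it has norm at most one as a rectangular matrix over $\mathcal E$. A $d$-tuple $Q$ of operators $K\to K'$ is a *pencil* if $Q\cdot Z:=\sum_jQ_j\otimes Z_j$ has norm at most one for every $\mathcal E$-contraction $Z$. Either is *strict* if it keeps its property after multiplication by some number greater than one. We use four standard facts.

**(F1)** Both classes are closed under direct sums, and under left and right multiplication by contractive operators.

**(F2)** Every norm-one functional on a space of matrices over $\mathcal E$ has the form $Z\mapsto\langle(Q\cdot Z)u,u'\rangle$, with $Q$ a pencil and $u,u'$ unit vectors [ER, §2.3]. In particular, $Z$ is an $\mathcal E$-contraction if $\|Q\cdot Z\|\le1$ for all pencils $Q$.

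**(F3)** Take coordinates from an Auerbach basis of $\mathcal E$. Then the tuple $E^i$, with the identity in position $i$ and zeros elsewhere, is both an $\mathcal E$-contraction and a pencil.

**(F4)** For $u\in K\otimes H$, define the operator $\rho_u\ge0$ on $H$ by $\operatorname{tr}(T\rho_u)=\langle Tu,u\rangle$. If $u'\in K'\otimes H$ and $\rho_{u'}\le\rho_u$, then $u'=Wu$ for a contraction $W:K\to K'$. This is Douglas' lemma.

### 3.2. Converting one vector into another

**Lemma 5.** *If $u\in K\otimes H$ and $u'\in K'\otimes H'$ have the same norm, there are pencils $Q^{(i)}$ and $\mathcal E$-contractions $Z^{(i)}$ of compatible sizes such that*
$$(Q^{(l)}\cdot Z^{(l)})\cdots(Q^{(1)}\cdot Z^{(1)})u=u'.$$

*Proof.* By (F1), whether one step can send $u$ to $u'$ depends only on their nonzero Schmidt coefficients. Steps can be combined by direct sums, and $E^1\cdot E^1$ is the identity. So it suffices to merge two squared Schmidt coefficients $t,1-t$, where $\frac12\le t<1$, into the single coefficient $1$, and to do the reverse.

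Among the $1\times2$ $\mathcal E$-contractions $(x\ \ y)$, where $x,y\in\mathbb C^d$, let $Z$ maximize
$$|x_1|^{2t-1}\,|x_1y_2-x_2y_1|^{1-t}.$$
The first factor is omitted if $t=\frac12$. The maximum is positive, so near $Z$ this function equals $|f|$ for a nonvanishing holomorphic $f$. Let $\phi=df/f$ at $Z$. Direct differentiation gives
$$\phi(ZT)=tT_{11}+(1-t)T_{22}\quad\text{for upper triangular }T\in M_2.$$
In particular $\phi(Z)=1$. Maximality and convexity of the ball give $\|\phi\|=1$.

Represent $\phi$ by $Q,u,u'$ as in (F2). Then $(Q\cdot Z)u=u'$ and $(Q\cdot Z)^*u'=u$, so $\phi(ZT)=\operatorname{tr}(T\rho_u)$. Since $\rho_u$ is Hermitian, $\rho_u=\operatorname{diag}(t,1-t)$. The vector $u'\in K'\otimes\mathbb C$ has Schmidt rank one. The same argument with $2\times1$ matrices gives the reverse step. ∎

### 3.3. A renorming

**Lemma 6.** *Let $Y\in\mathbb B$ act irreducibly on $H$, and let $\eta\in H$ be a unit vector. There is a Hilbert norm $|\cdot|$ on $H$, with $\|h\|\le|h|\le\sqrt2\|h\|$, for which the following hold. All norms and adjoints below refer to it.*

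1. *$Y$ is a strict $\mathcal E$-contraction, and there is an operator $S:H\to H_0$ such that $|(Q'\cdot Y)x|^2+|Sx|^2\le|x|^2$ for all pencils $Q'$ and all $x$.*
2. *There are a strict pencil $Q$ on a space $K$, a unit vector $\iota\in K$ with $\iota^*Q_j=0$ for all $j$, and $v\in K\otimes H$ with $v=\iota\otimes\eta+(Q\cdot Y)v$.*
3. *There are a contraction $\tau:K\to K_0$ and a vector $g_0\in K_0\otimes H_0$ with*
$$|\tau v|,\ |\tau^*g_0|,\ |S^*g_0|\le1,\qquad\langle\tau Sv,g_0\rangle\ge2^{-9}.$$

*Proof.* We use the original norm until Step 4. Call a pair $(P,\Delta)$ of positive semidefinite operators on $H$ *admissible* if
$$(Q'\cdot Y)^*P(Q'\cdot Y)\le P-\Delta\quad\text{for all pencils }Q'.$$
For such a pair, $\Delta\le P$ and $Y_j^*PY_j\le P$. Since $\eta$ is cyclic, $\|P\|$ is at most a constant times $\langle P\eta,\eta\rangle$. Therefore
$$\mathcal C=\{\Delta:(P,\Delta)\text{ is admissible for some }P\text{ with }\langle P\eta,\eta\rangle\le1\}$$
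is compact and convex. It contains $\epsilon I$, where $\epsilon=1-\|Y\|^2>0$.

**Step 1: a fixed point.** Take a continuous partition of unity $(\chi_k)_{k\ge0}$ on $(0,\infty)$, with $\chi_0$ supported in $[\frac14,\infty)$ and $\chi_k$ supported in $[4^{-k-1},4^{-k+1}]$ for $k\ge1$. For $\Delta_0\in\mathcal C$ put
$$\Delta=\tfrac12(\Delta_0+\epsilon I)\in\mathcal C,\qquad\eta_k=\chi_k(\Delta)\eta,\qquad\rho=\sum_k4^k\eta_k\eta_k^*.$$
Only a fixed finite set of indices occurs, so $\rho$ depends continuously on $\Delta_0$. Moreover,
$$\sum\eta_k=\eta,\qquad\sum\|\eta_k\|^2\le1,\qquad\|\Delta^{-1/2}\eta_k\|\le2^{k+1}\|\eta_k\|,\tag{2}$$
and $\operatorname{tr}(\Delta\rho)\le\langle\Delta\eta,\eta\rangle+4\le5$.

Send $\Delta_0$ to the point of $\mathcal C$ nearest to $\Delta_0+\rho$ in the Hilbert–Schmidt norm. By Brouwer's theorem this map has a fixed point, which we use from now on. At the fixed point,
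$$\operatorname{tr}(\Delta'\rho)\le\operatorname{tr}(\Delta_0\rho)\le10\qquad\text{for all }\Delta'\in\mathcal C.\tag{3}$$

**Step 2: the pencil.** We claim that there are a strict pencil $Q':K'\to K''$ and $u\in K'\otimes H$ with
$$\rho/16\le\rho_u\le\eta\eta^*+\rho_{(Q'\cdot Y)u}.\tag{4}$$
The pairs $(\rho_u-B_1,\ \rho_{(Q'\cdot Y)u}-\rho_u-B_2)$, with $Q'$ strict and $B_1,B_2\ge0$, form a convex cone. If the claim fails, this cone omits $(\rho/16,-\eta\eta^*)$. Then some nonzero Hermitian pair $(\Delta',P')$, acting by the trace pairing, is nonpositive on the cone and nonnegative at that point.

The first condition says that $(P',\Delta')$ is admissible. As the pair is nonzero, $\langle P'\eta,\eta\rangle>0$. The second condition says that $\operatorname{tr}(\Delta'\rho)\ge16\langle P'\eta,\eta\rangle$. This contradicts (3) and proves (4).

Put $K=\mathbb C\iota\oplus K''$ and $v=\iota\otimes\eta+(Q'\cdot Y)u$. By (4), $\rho_u\le\rho_v$, so $u=Wv$ for a contraction $W$. The pencil $Q=Q'W$ satisfies assertion 2, and $\rho_v\ge\rho/16$.

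**Step 3: truncation.** Choose $P$ with $(P,\Delta)$ admissible and $\langle P\eta,\eta\rangle\le1$. Put $T=(1+P)^{-1}$ and $R=1-T$. Then
$$\langle Rx,x\rangle=\min_y\big(\langle Py,y\rangle+\|x-y\|^2\big),$$
and the minimum is attained at $y=Tx$. For $A=Q'\cdot Y$, with $Q'$ any pencil, it follows that
$$\langle RAx,Ax\rangle\le\langle PATx,ATx\rangle+\|A(x-Tx)\|^2\le\langle Rx,x\rangle-\|\Delta^{1/2}Tx\|^2.\tag{5}$$
Thus $(R,T\Delta T)$ is admissible and $T\Delta T\in\mathcal C$. By (3), $\sum_k4^k\|\Delta^{1/2}T\eta_k\|^2\le10$.

Let $\beta=\sum_k\langle T\eta_k,\eta_k\rangle$. The last estimate, (2) and the Cauchy–Schwarz inequality give
$$\sum_j|\langle T\eta_{j+i},\eta_j\rangle|\le\min\big(\beta,\ 2^{1-i}\sqrt{10}\big)\qquad(i\ge0).$$
Use the first bound for $i\le6$ and the second for $i\ge7$. Since $\langle T\eta,\eta\rangle\ge\langle(1+P)\eta,\eta\rangle^{-1}$, we get
$$\tfrac12\le\langle T\eta,\eta\rangle\le13\beta+\sqrt{10}/16.$$
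Hence $\beta\ge1/52$.

**Step 4: the remaining data.** Define $|h|^2=\|h\|^2+\langle Rh,h\rangle$. Let $H_0$ be $H$ with its original norm, and let $S=\Delta^{1/2}T$. By (5),
$$|Ax|^2+|Sx|^2\le|x|^2-\epsilon\|x\|^2,$$
which gives assertion 1.

Let $K_0$ have an orthonormal basis $(e_k)$ indexed by the finitely many relevant $k$. Since $\rho_v\ge\rho/16$, there is a contraction $J:K\to K_0$ with $Jv=\frac14\sum_ke_k\otimes2^k\eta_k$. Set
$$\tau=\operatorname{diag}(2^{-k})J,\qquad g_0=\tfrac12\sum_ke_k\otimes\Delta^{-1/2}\eta_k.$$
By (2), $|\tau v|\le1$ and $|\tau^*g_0|\le1$. Enlarging the norm of $H$ decreases its dual norm, so $|S^*g_0|\le\|T\Delta^{1/2}g_0\|\le1$. Finally, $\langle\tau Sv,g_0\rangle=\beta/8\ge2^{-9}$. ∎

### 3.4. The one-sided estimate

For a free power series $f$, let $\lambda(f)=\sup\|\omega^*f(X)\|$. The supremum runs over jointly nilpotent square $\mathcal E$-contractions $X$ and unit vectors $\omega$ with $X_j\omega=0$ for all $j$. Put
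$$\Lambda(b)=\sup\{\lambda(pb):p\text{ a free polynomial},\ \|p\|\le1\}.$$

When $f$ is a polynomial, dropping nilpotence does not change $\lambda(f)$. To see this, tensor $X$ with the nilpotent shift $V$ on $\mathbb C^L$, and tensor all vectors with $\zeta=L^{-1/2}(1,\dots,1)$. For each $k$, $\langle V^k\zeta,\zeta\rangle\to1$ as $L\to\infty$.

**Proposition 7.** *Every nc function $b$ on $\mathbb B$ satisfies $\|b\|\le2^{49/2}\Lambda(b)$.*

*Proof.* The Fejér means of $b$ are polynomials that converge pointwise to $b$. They are averages of the rotations $b(e^{i\theta}z)$, so their values of $\Lambda$ are at most $\Lambda(b)$. We may therefore assume that $b$ is a nonzero polynomial, of degree at most $N$ with $N\ge1$.

Let $Y\in\mathbb B$ be irreducible, and suppose that $\eta=b(Y)\xi$ is a unit vector. Irreducible tuples are dense, so it suffices to prove that $\sqrt2\,\Lambda(b)\|\xi\|\ge2^{-24}$. Apply Lemma 6 and use the new norm from now on. Put
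$$A=Q\cdot Y,\qquad\kappa=2^{-13},\qquad t=\kappa\tau,\qquad g=\kappa^2g_0.$$

**Step 1: a coupling that increases the norm of $g$.** On $K\oplus K_0$ and $H\oplus H_0$ define
$$U_K=\begin{pmatrix}1-t^*t&-t^*\\t&1-tt^*\end{pmatrix},\qquad U_H=\begin{pmatrix}1&-S^*\\S&1-SS^*\end{pmatrix}.$$
The singular value decomposition of $t$ shows that $\|U_K\|\le1$. So $(Q\oplus E^2)U_K$ is a pencil.

If $(h',h_0')=U_H(h,h_0)$, then $h=h'+S^*h_0$ and $h_0'=h_0+Sh'$. Hence
$$|h'|^2-|Sh'|^2+|h_0'|^2=|h|^2+|h_0|^2-|S^*h_0|^2.$$
This identity also holds after ampliation. By Lemma 6(1) and (F2), $(Y\oplus E^2)U_H$ is an $\mathcal E$-contraction.

For $x\in K\otimes H$, the components of $(U_K\otimes U_H)(x+g)$ in $K\otimes H$ and $K_0\otimes H_0$ are
$$x'=(1-t^*t)x+t^*S^*g,\qquad g'=tSx+(1-tt^*)(1-SS^*)g.$$
Since $\|A\|<1$, we can choose $x$ so that
$$x=\iota\otimes\eta+Ax'.\tag{6}$$

Put $y=x-v$, $y'=x'-v$ and $u=S^*g-tv$. Then $|u|\le2\kappa$, $y=Ay'$ and $y'=y+t^*(u-ty)$. Therefore
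$$|y|^2+|Sy'|^2\le|y'|^2\le|y|^2+2\operatorname{Re}\langle ty,u-ty\rangle+|u-ty|^2=|y|^2+|u|^2-|ty|^2.$$
Thus $|Sy'|\le|u|$ and $|ty|\le|u|$. As $\|S\|\le1$, we obtain $|Sy|\le3|u|\le6\kappa$. It follows that
$$\begin{aligned}|g'|^2-|g|^2&\ge2\operatorname{Re}\langle g'-g,g\rangle\\&\ge2\big(\langle tSv,g\rangle-|Sy|\,|t^*g|-|t^*g|^2-|S^*g|^2\big)\\&\ge2(2^{-9}\kappa^3-8\kappa^4)=2^{-48}.\end{aligned}$$
Write $|g'|^2=|g|^2+\gamma^2$, with $\gamma\ge2^{-24}$.

**Step 2: closing the loop.** Adjoin new unit vectors $o$ and $\omega$. By Lemma 5, fix a chain that converts $g'$ into
$$g+\gamma\,o\otimes\omega\in(K_0\oplus\mathbb Co)\otimes(H_0\oplus\mathbb C\omega).$$
For $m>N$, let $H_1,\dots,H_m$ be copies of $H_0$. Let $\widehat H$ be the orthogonal sum of $H,H_0,\dots,H_m$, the intermediate spaces of the chain, and $\mathbb C\omega$. Define a tuple $\widehat Y$ on $\widehat H$ by the following pieces:

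* $(Y\oplus E^2)U_H$ from $H\oplus H_0$ to $H\oplus H_1$;
* $E^1$ from $H_i$ to $H_{i+1}$, for $1\le i<m$;
* the $\mathcal E$-contractions of the chain, leading from $H_m$ to $H_0\oplus\mathbb C\omega$;
* zero on $\omega$.

The pieces have orthogonal domains and orthogonal ranges, so $\widehat Y$ is an $\mathcal E$-contraction. Define a pencil $\widehat Q$ in the same way, using $(Q\oplus E^2)U_K$, copies $K_i$ of $K_0$, and the pencils of the chain. Then $\iota^*\widehat Q_j=0$ and $\widehat Q_jo=0$.

Put $\widehat A=\widehat Q\cdot\widehat Y$ and $F_i=(K\otimes H_i)\oplus(K_i\otimes H)$ for $1\le i\le m$. For $i<m$, only the term $\widehat Q_1\otimes\widehat Y_1$ of $\widehat A$ acts on $F_i$. Moreover, $\widehat Q_1|_K=Q_1(1-t^*t)$ and $\widehat Y_1|_H=Y_1$. Hence
$$\widehat AF_i\subseteq F_{i+1},\qquad\|\widehat A|_{F_i}\|\le\theta:=\max(\|Q_1\|,\|Y_1\|)<1\qquad(i<m).\tag{7}$$

Let $\widehat v$ be the sum of $x$, the copies of $g'$ in $K_i\otimes H_i$ for $1\le i\le m$, and the successive images of the last copy along the chain. The final image is $g+\gamma\,o\otimes\omega$. Then $|\widehat v|=O(\sqrt m)$. By (6), the difference $(1-\widehat A)\widehat v-\iota\otimes\eta$ lies in $F_1$, and it does not depend on $m$.

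Similarly, $b(\widehat Y)\xi-\eta$ lies in $H_1\oplus\dots\oplus H_N$ and does not depend on $m$. Consequently
$$\iota\otimes b(\widehat Y)\xi=(1-\widehat A)\widehat v+e,\tag{8}$$
where $e\in F_1\oplus\dots\oplus F_N$ is independent of $m$.

**Step 3: the multiplier.** Put $r=1-m^{-2}$ and
$$p(X)=o^*(1-r\,\widehat Q\cdot X)^{-1}\iota.$$
The Neumann series converges uniformly on the closed ball, so $p\in\mathcal A$. If $X\in\mathbb B$ and $h=\iota\otimes\zeta+r(\widehat Q\cdot X)h$, then the properties of $\iota$ and $o$ give
$$\|h\|^2\le\|\zeta\|^2+\|h\|^2-\|o^*h\|^2.$$
Hence $\|p\|\le1$.

Consider the functional $\psi=(o\otimes\omega)^*(1-r\widehat A)^{-1}$. In the identity $\psi=(o\otimes\omega)^*+r\psi\widehat A$, the two summands are orthogonal, because $\widehat A(o\otimes\omega)=0$. Thus $\|\psi\|\le(1-r^2)^{-1/2}\le m$. By (8),
$$\omega^*p(\widehat Y)b(\widehat Y)\xi=\gamma-(1-r)\psi(\widehat A\widehat v)+\psi(e).$$
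The middle term is $O(m^{-1/2})$. Each $F_i$ is orthogonal to $o\otimes\omega$, so (7) gives
$$\psi(e)=\psi\big((r\widehat A)^{m-N}e\big)=O(m\theta^{m-N}).$$

Since $\widehat Y_j\omega=0$ and $p$ is a norm limit of contractive polynomials, we have $|\omega^*p(\widehat Y)b(\widehat Y)\xi|\le\Lambda(b)|\xi|$. Letting $m\to\infty$ gives $2^{-24}\le\gamma\le\sqrt2\,\Lambda(b)\|\xi\|$. ∎

### 3.5. Joining the two sides

Define $\lambda'(f)=\sup\|f(X')\omega'\|$, over jointly nilpotent $\mathcal E$-contractions $X'$ and unit vectors $\omega'$ with $\omega'^*X_j'=0$ for all $j$. Apply Proposition 7 to the opposite operator space and transpose. This gives
$$\|a\|\le2^{49/2}\sup\{\lambda'(aq):q\text{ a free polynomial},\ \|q\|\le1\}.$$

Following [Sh], we use the words $w=z_1^mz_2$. They have norm at most one, and two occurrences of $w$ in a word cannot overlap. We claim that, for nc functions $f,g$ on $\mathbb B$,
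$$\lambda'(f)\lambda(g)\le\sup_m\|fz_1^mz_2g\|.\tag{9}$$
Theorem 2 follows on taking $f=aq$ and $g=pb$.

Let $(X,\omega)$ on $H$ and $(X',\omega')$ on $H'$ be as in the definitions of $\lambda$ and $\lambda'$. On $H\oplus\mathbb C^m\oplus H'$, form $W$ by adding to $X\oplus0\oplus X'$ the path
$$\omega\xrightarrow{z_2}e_1\xrightarrow{z_1}\cdots\xrightarrow{z_1}e_m\xrightarrow{z_1}\omega'.$$
Again the pieces have orthogonal domains and orthogonal ranges, so $W$ is a nilpotent $\mathcal E$-contraction. For a word $\alpha$, the corner of $W^\alpha$ from $H$ to $H'$ is
$$\sum_{\alpha=\mu w\nu}X'^{\mu}\omega'\omega^*X^\nu.$$

For large $m$, nilpotence of $X$ and $X'$ forces $|\alpha|<2|w|$ whenever this corner is nonzero. Such an $\alpha$ contains $w$ exactly once. Hence the corresponding corner of $(fwg)(W)$ is $f(X')\omega'\omega^*g(X)$. Since $(fwg)(W)=\lim_{s\uparrow1}(fwg)(sW)$ has norm at most $\|fwg\|$, this proves (9). ∎

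## 4. Proof of Theorem 3

**Part 1.** Put $\varphi=(\Phi z_1,\dots,\Phi z_d)$. It is the identity on $\mathbb B_1$, so $\varphi=z+(\text{degree}\ge2)$. For $p$ homogeneous of degree $k$, the Schwarz lemma gives
$$\|p(\varphi(X))\|\le\|\Phi\|\,\|p\|\,\|X\|^k.$$
Homogeneous projections are contractive. So for $\|X\|<r<1$, the map $p\mapsto p(\varphi(X)/r)$ extends to a bounded homomorphism $\mathcal A\to M_n$. By Smith's lemma and Paulsen's similarity theorem [P], it is similar to a completely contractive homomorphism. By (F2), $\varphi(X)/r$ is then similar to an $\mathcal E$-contraction. Thus $\varphi(\mathbb B)\subseteq\widetilde{\mathbb B}$.

Corollary 4 gives an invertible nc function $G$ with $\Phi(f)=G^{-1}fG$ for polynomials, and hence for all $f\in\mathcal A$. Theorem 2 gives $\|G^{-1}\|\|G\|\le2^{49}\|\Phi\|$.

**Part 2.** Inner automorphisms are quasi-inner and weak-* continuous. Conversely, a weak-* continuous automorphism is bounded. If it is quasi-inner, part 1 shows that it agrees with an inner automorphism on the polynomials, which are weak-* dense.

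**Part 3.** Evaluations at irreducible points map $H^\infty$ onto matrix algebras and separate its elements, so $H^\infty$ is semisimple. A derivation $D$ of a semisimple Banach algebra is bounded [JS], and a bounded derivation preserves every primitive ideal [Si]. So $D$ induces a derivation of $M_n$ at each irreducible point. For $n=1$ this derivation is zero. Hence $e^{sD}$ is quasi-inner for all $s\in\mathbb C$.

By part 1, $e^{sD}p=G_s^{-1}pG_s$ for polynomials $p$. Normalize by $G_s(0)=1$, so that $\|G_s\|\le2^{49}e^{|s|\|D\|}$. If $w=z_1^mz_2$ and $m\ge|\alpha|$, the coefficient of $\alpha$ in $G_s$ equals the coefficient of $w\alpha$ in $e^{sD}w$. It is therefore entire in $s$. By Fejér approximation and Vitali's theorem, $G_s(X)$ is entire in $s$ for each $X$.

Cauchy's estimate gives $g=\partial_sG_s|_{s=0}\in H^\infty$, and differentiation gives $Dp=pg-gp$. The derivation $D-[\,\cdot\,,g]$ vanishes on polynomials. It therefore induces zero at every irreducible point, and so it is zero. ∎

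**Example.** In part 1, $G$ cannot always be chosen in $\mathcal A$, even when $\Phi$ is an automorphism of $\mathcal A$. On the nc bidisc put $q=(z_1+z_2)/2$ and $u=(z_1-z_2)/2$. Then $q^*q+u^*u\le1$ and $qq^*+uu^*\le1$ pointwise. Telescoping and Cauchy–Schwarz give
$$\|uf(q)\|,\ \|f(q)u\|\le\|f\|_{H^2(\mathbb D)}.$$
Let $h$ be invertible in $H^\infty(\mathbb D)$ but not in the disc algebra. The Fejér means of $h^{\pm1}$ are uniformly bounded and converge in $H^2$, so $h(q)^{\mp1}u\,h(q)^{\pm1}\in\mathcal A$. Conjugation by $h(q)$ is therefore a quasi-inner automorphism of $\mathcal A$. It is not inner in $\mathcal A$, because $h(q)\notin\mathcal A$ and $G$ is unique up to a constant.
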